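\documentclass[aps,prc,nofootinbib,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\TF}{T_{\rm FO}}

\begin{document}

\title{Shear viscosity and granularity in (3+1)D event-by-event hydrodynamics\\ at large harmonic order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the joint dependence of the flow harmonics $v_n$ on shear viscosity and initial state granularity at large $n$, in linear response to fluctuations around a general smooth collision geometry and for any equation of state. High harmonics are carried by the sound rays that end at the fastest point of the freeze-out surface. They equal the ideal response times a hot spot form factor times $|1-Cn^2\eta/s|\exp(-Bn^2\eta/s)$, with $B$ and $C$ given explicitly by the ideal mean flow. Within one collision system, viscous damping is therefore indistinguishable from a broadening of the hot spots. We obtain an upper bound on $\eta/s$ that holds for every hot spot profile, and a ratio between two systems in which the profile cancels and which fixes a constant $\eta/s$ uniquely. All coefficients are evaluated for Gubser flow.
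\end{abstract}

\maketitle

\section{Introduction}
Relativistic hydrodynamics turns the spatial structure of a heavy-ion collision into anisotropies of the hadron spectra. The efficiency of this conversion depends on the ratio $\eta/s$ of shear viscosity to entropy density. Since the initial state fluctuates, flow harmonics $v_n$ of every order are produced, and viscosity suppresses the higher ones most \cite{Alver}.

Schenke, Jeon and Gale \cite{SJG} found in (3+1)D simulations of $v_2$ to $v_5$ that the sensitivity to $\eta/s$ grows with $n$, as does the sensitivity to the width $\sigma_0$ of the initial hot spots. From three values of each parameter they concluded that finer granularity is unlikely to offset $\eta/s\geq 2/4\pi$, and they proposed to determine $\eta/s$ from all harmonics together. Bayesian analyses have since carried this program out numerically \cite{Bernhard,Mankolli,Auvinen}. A recent one finds $0.12\lesssim(\eta/s)_{\rm min}\lesssim0.18$ \cite{Auvinen}, while the nucleon width has proved harder to pin down \cite{width}. The weights with which $\eta/s(T)$ enters $v_2$ and $v_3$ are also known numerically \cite{Gardim}.

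The analytic dependence on $n$ is unsettled. Staig and Shuryak \cite{StaigII} estimated a damping exponent proportional to $n^2$ by fitting $n$ sound wavelengths around the fireball. This ``acoustic scaling'' is widely used to fit data \cite{Lacey}, and a related pattern appears in simulations \cite{Teaney}. Hatta {\it et al.} \cite{Hatta} computed $v_n$ for perturbed Gubser flow \cite{Gubser,GY} with early freeze-out and found a correction linear in $n$ instead. Their early-time solution is also used in recent work on energy correlators \cite{Barata}. The idea that dissipation acts like a smearing of the initial state appears in \cite{Mocsy}.

Here we derive the large-$n$ law for the model of \cite{SJG}, linearized in the fluctuations. It holds to all orders in $n^2\eta/s$ and $n\sigma_0$, and it needs no conformal symmetry, azimuthal symmetry, boost invariance or early freeze-out. We use three known tools: the expansion around the mean event \cite{FW}, geometric acoustics in a relativistic flow \cite{Moncrief,An}, and the saddle-point treatment of freeze-out, which Refs.~\cite{BO,Lang} developed for large $p_T$. To our knowledge the resulting law, Eq.~(\ref{main}), and its coefficients have not been obtained before.

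The sections follow the stages of a simulation. Section \ref{hydro} defines the equations and the limit, and Section \ref{sound} solves them for short waves. Sections \ref{ini} and \ref{freeze} treat the initial state and freeze-out. Section \ref{results} contains the results, and Section \ref{summary} summarizes them and their limitations.

\section{Viscous hydrodynamics}\label{hydro}
We use the metric $(+,-,-,-)$ and neglect the baryon density, so that $w=\varepsilon+\mathcal P=sT$. The conserved stress tensor is
\begin{equation}
T^{\mu\nu}=w\,u^\mu u^\nu-\mathcal P g^{\mu\nu}+\pi^{\mu\nu}\,.
\end{equation}
As in \cite{SJG}, the shear stress obeys the Israel-Stewart equation \cite{IS}
\begin{equation}\label{ISeq}
\Delta^\mu_\alpha\Delta^\nu_\beta\,u\!\cdot\!\partial\,\pi^{\alpha\beta}
=-\frac{\pi^{\mu\nu}-\pi_{\rm NS}^{\mu\nu}}{\tau_\pi}-\frac43\pi^{\mu\nu}\,\partial\!\cdot\! u\,,
\end{equation}
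where $\Delta^{\mu\nu}=g^{\mu\nu}-u^\mu u^\nu$, $\tau_\pi=3\ell$ and $\ell=\eta/w$. Let $\mathbf U$ be the three-velocity in the inertial frame in which a given fluid element is at rest. At that element the Navier-Stokes stress is
\begin{equation}\label{NS}
\pi^{ij}_{\rm NS}=-\eta\left(\partial_iU_j+\partial_jU_i-\tfrac23\delta_{ij}\nabla\!\cdot\!\mathbf U\right).
\end{equation}

We make two approximations, in the following order. First, we linearize in the difference between an event and the mean event. The mean geometry is kept to all orders, so the coupling of fluctuations to the mean ellipticity is included. Second, we take
\begin{equation}\label{limit}
n\to\infty\quad\text{at fixed}\quad n^2\,\eta/s\quad\text{and}\quad n\sigma_0>0\,.
\end{equation}
The relevant wave numbers will be of order $n$. Their Knudsen number is $O(1/n)$, so hydrodynamics applies to them, while their accumulated damping is $O(1)$. The symbol $\simeq$ denotes the leading term in this limit.

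Viscosity and the smoothing of the mean profile change the mean flow by $O(n^{-2})$. This changes phases and exponents of order $n$ by only $O(1/n)$. We may therefore take the ideal evolution of the mean profile as the background.

Each derivative of a perturbation counts as one power of $n$. Because $\tau_\pi=O(n^{-2})$, Eq.~(\ref{ISeq}) gives $\delta\pi=\delta\pi_{\rm NS}[1+O(1/n)]$ after a time of order $\tau_\pi$. In the local rest frame of the background the conservation laws become
\begin{align}
&\partial_t\delta\varepsilon+w\nabla\!\cdot\!\delta\mathbf U=I_\varepsilon\,,\label{lin1}\\
&w\,\partial_t\delta\mathbf U+c_s^2\nabla\delta\varepsilon
-\eta\left(\nabla^2\delta\mathbf U+\tfrac13\nabla\nabla\!\cdot\!\delta\mathbf U\right)=\mathbf I_U\,.\label{lin2}
\end{align}
The right-hand sides are background gradients times undifferentiated perturbations, and are those of the ideal fluid. They and the displayed viscous term are $O(1)$. Every omitted term is $O(1/n)$ or smaller, because it carries $\eta$ with at most one derivative of a perturbation, or an additional factor $\tau_\pi\partial$.

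\section{Sound propagation}\label{sound}
We insert a wave proportional to $e^{-inS}$ and write $K_\mu=\partial_\mu S$. In the rest frame $\omega=\partial_tS$ and $\mathbf k=-\nabla S$. At order $n$, Eqs.~(\ref{lin1}) and (\ref{lin2}) have the sound solutions
\begin{equation}\label{pol}
\omega=\pm c_sk\,,\quad \delta\mathbf U=a\,\mathbf e\,,\quad
\frac{\delta T}{T}=c_s^2\frac{\delta\varepsilon}{w}=c_sa\,,
\end{equation}
where $\mathbf e=c_s\mathbf k/\omega$ is a unit vector and the factor $e^{-inS}$ is understood. The rays follow from the Hamiltonian $\mathcal H=u\cdot K\mp c_sk$, with $k^2=-\Delta^{\mu\nu}K_\mu K_\nu$:
\begin{equation}\label{ray}
\frac{dx^\mu}{d\lambda}=V^\mu=u^\mu+c_se^\mu\,,\qquad
\frac{dK_\mu}{d\lambda}=-\frac{\partial\mathcal H}{\partial x^\mu}\,.
\end{equation}

At the next order we multiply Eq.~(\ref{lin1}) by $c_s$, contract Eq.~(\ref{lin2}) with $\mathbf e$, and add. This removes the unknown $1/n$ correction to the polarization and leaves
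\begin{equation}
2w\left(\frac{da}{d\lambda}+Ma\right)+\frac43\,\eta\,n^2k^2a=0\,.
\end{equation}
The coefficient $M$ contains gradients of the background and of $\mathbf e$, but not $\eta$. Hence
\begin{equation}\label{damp}
a=a_{\rm ideal}\,e^{-\Gamma}\,,\qquad \Gamma=\frac23\,n^2\!\int\! d\lambda\;\ell\,k^2\,.
\end{equation}

A general short-wavelength perturbation is a superposition of Gaussian packets of width $n^{-1/2}$. For these $S$ is complex away from the central ray, and the construction stays regular at caustics \cite{Ralston}. Both the position and $\mathbf k$ vary by $O(n^{-1/2})$ across a packet. Viscosity therefore multiplies each packet by the single number $e^{-\Gamma}$ of its central ray.

The ideal amplitude is needed only for the overall normalization. An ideal flow that starts with $u=\partial_\tau$ is irrotational, so $\delta(Tu_\mu)=\partial_\mu\psi$. Entropy conservation then reads \cite{Moncrief}
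\begin{equation}
\partial_\mu\left[\frac sT\left(\frac{u^\mu u^\nu}{c_s^2}+\Delta^{\mu\nu}\right)\partial_\nu\psi\right]=0\,.
\end{equation}
Its conserved Klein-Gordon current is proportional to $s|\psi|^2\omega V^\mu/(c_s^2T)$. With $n|\omega\psi|=c_sT|a|$ this gives the conservation of wave action,
\begin{equation}\label{action}
\partial_\mu\left(w\,|a_{\rm ideal}|^2\,V^\mu/\omega\right)=0\,.
\end{equation}

\section{Initialization and Equation of State}\label{ini}
At proper time $\tau_0$ we set $u=\partial_\tau$ and take flux tubes,
\begin{equation}
\varepsilon(\mathbf x,\eta_s)=H(\eta_s)\int d^2x'\,g(\mathbf x-\mathbf x')\,\rho(\mathbf x')\,.
\end{equation}
Here $\rho$ is a weighted sum of delta functions at the source positions, and $H$ is even with $H(0)=1$. The hot spot profile $g$ is smooth, isotropic, non-negative and normalized, and has width $\sigma_0$. Its Fourier transform obeys $|\hat g(q)|\leq1$. In \cite{SJG}, $\hat g=e^{-\sigma_0^2q^2/2}$.

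We describe the fluctuations of $\rho$ by a local power spectrum $P(\mathbf x,q)$ that varies smoothly with $\mathbf x$ and $q/n$. For independent sources it does not depend on $q$.

Consider a packet in $\delta\rho$ with wave vector $n\mathbf k$. The profile multiplies it by $\hat g(nk)$, which also removes $k\gg1$. Since $\delta\mathbf U=0$ initially, no shear wave is excited. By Eq.~(\ref{pol}) the packet splits into sound waves with $\omega=\pm c_sk$, each of amplitude
\begin{equation}\label{split}
a=c_s\,\delta\varepsilon/(2w)\,.
\end{equation}

The equation of state may be any smooth one with $0<c_s<1$. We assume the following of the background.
\begin{enumerate}
\item[(i)] It is symmetric under the reflections of $x$, $y$ and $\eta_s$. It is smooth on the isotherm $\Sigma$, defined by $T=\TF$, and in the past of $\Sigma$, and $dT\neq0$ on $\Sigma$.
\item[(ii)] The transverse velocity on $\Sigma$ is largest at $\eta_s=0$, either at two opposite points on a symmetry axis or, for central collisions, on a ring. The maximum is otherwise non-degenerate. We call any such fastest point $X_*$.
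\item[(iii)] At $X_*$ the fluid is cooling, accelerating, and expanding in both directions perpendicular to its motion.
\end{enumerate}

\section{Freeze-out}\label{freeze}
We use the Cooper-Frye formula \cite{CF} with
\begin{equation}\label{f}
f=e^{-p\cdot\beta}\left[1+\frac{p^\mu p^\nu\pi_{\mu\nu}}{2wT^2}\right],\qquad \beta^\mu=\frac{u^\mu}{T}\,,
\end{equation}
and call the second term $\delta f$. Up to a constant factor, the flow vector at rapidity zero is
\begin{equation}
Q_n=\int_\Sigma d\Sigma_\mu J^\mu\,,\qquad J^\mu=\int d^2p_T\,e^{in\phi_p}\,p^\mu f\,.
\end{equation}
We define $v_n=\langle|\delta Q_n|^2\rangle^{1/2}/Q_0$. This is the root mean square flow for odd $n$ and for central collisions. Otherwise it describes the fluctuations about the mean flow vector.

Since $d\Sigma_\mu=-\partial_\mu\theta(T-\TF)\,d^4x$, a variation followed by an integration by parts gives
\begin{equation}\label{var}
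\delta Q_n=\int\! d^4x\,\delta(T-\TF)\left[\delta T\,\partial\!\cdot\!J-\delta J^\mu\partial_\mu T\right].
\end{equation}
The first term accounts for the displacement of the surface. The boundary term at $\tau_0$ vanishes for $n>2$, because there is no transverse flow there.

All momentum integrals are derivatives of
\begin{align}
Z_n(\beta)&=\int d^2p_T\,e^{in\phi_p-p\cdot\beta}\nonumber\\
&=2\pi e^{in\phi_u}\int_0^\infty\! dp_T\,p_T\,e^{-m_T\beta^0}I_n(p_T\beta_T)\,,
\end{align}
where $\phi_u$ is the azimuth of the fluid velocity. Let $b=[(\beta^0)^2-\beta_T^2]^{1/2}$ and $h=\beta_T/(\beta^0+b)$. Differentiating the Laplace transform $\int_0^\infty dp\,e^{-p\beta^0}I_n(p\beta_T)=h^n/b$ gives, for massless particles,
\begin{equation}\label{Z}
Z_n=2\pi\,\frac{nb+\beta^0}{b^3}\left(h\,e^{i\phi_u}\right)^n\,.
\end{equation}
The integral is dominated by $p_T\simeq n/b$, where $m_T-p_T=O(1/n)$. A fixed hadron mass therefore does not change the leading term.

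The quantity $h$ is an increasing function of the transverse velocity $\beta_T/\beta^0$. The factor $h^n$ thus confines Eq.~(\ref{var}) to within $O(n^{-1/2})$ of the fastest points, and slowly varying coefficients can be evaluated there.

In the rest frame at $X_*$, let axis 1 point along the flow, axis 2 along the azimuth and axis 3 along the beam. A subscript $+$ denotes contraction with the null vector $\hat e_+=\hat e_1+i\hat e_2$. If $y_T$ is the transverse flow rapidity and $u_T=\sinh y_T$, then $h=\tanh(y_T/2)$ and
\begin{equation}
\delta\ln\left(he^{i\phi_u}\right)=\delta U_+/u_T\,.
\end{equation}
A factor $p_\mu$ acts on $Z_n$ as $-\partial/\partial\beta^\mu$. At leading order the derivative acts on the $n$th power in Eq.~(\ref{Z}), so that
\begin{equation}\label{rule}
p^\mu\to NT\,\hat e_+^\mu\,,\qquad N=n/u_T\,.
\end{equation}

By reflection symmetry the following gradients at $X_*$ are real:
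\begin{equation}
A=-\partial_+\ln T\,,\qquad D=\partial_+U_+=\partial_1U_1-\partial_2U_2\,.
\end{equation}
Equation (\ref{NS}) gives $\pi_{++}=-2\eta D$ and $\delta\pi_{++}\simeq-2\eta\,\partial_+\delta U_+$. Applying Eq.~(\ref{rule}), we find
\begin{align}
\partial\!\cdot\!J&\simeq N^2TZ_n\,(1-N^2\ell D)\,D\,,\\
\delta J^\mu&\simeq N^2TZ_n\hat e_+^\mu\left[(1-N^2\ell D)\,\delta U_+-N\ell\,\partial_+\delta U_+\right].\nonumber
\end{align}
Gradients of the background $\pi^{\mu\nu}$ and variations of $1/(wT^2)$ contribute one power of $n$ less. Equation (\ref{var}) becomes
\begin{align}\label{dQ}
\delta Q_n\simeq{}&\int\! d^4x\,\delta(T-\TF)\,N^2T^2Z_n\nonumber\\
&\times\Big[(1-N^2\ell D)\Big(A\,\delta U_++D\frac{\delta T}{T}\Big)\nonumber\\
&\qquad-N\ell A\,\partial_+\delta U_+\Big]\,.
\end{align}
Both terms containing $\ell$ survive the limit (\ref{limit}).

For massless particles, Bose statistics or a different dependence of $\delta f$ on $p\cdot\beta$ only rescales $\ell$ in Eq.~(\ref{dQ}) by a constant. Indeed, at fixed direction the $p_T$ integral gives the same power of $p\cdot\beta/p_T$ for every such choice.

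\section{Analysis and results}\label{results}
The kernel in Eq.~(\ref{dQ}) oscillates as $e^{in\phi_u}$. A packet contributes at leading order only if it crosses $\Sigma$ near $X_*$ and the total phase is stationary there:
\begin{equation}\label{match}
dS|_\Sigma=d\phi_u|_\Sigma\,.
\end{equation}

We first show that this condition has exactly two real solutions. By symmetry, at $X_*$
\begin{equation}
d\phi_u=dx^2/R\,,\qquad dT\propto dt+\nu\,dx^1\,,
\end{equation}
with $1/R=\partial_2U_2/u_T>0$ and $\nu=\partial_1T/\partial_tT$. For central collisions $R$ is the radius of the ring. The velocity is stationary along $\Sigma$, so $\partial_1U_1=\nu\,\partial_tU_1$. The ideal equations of motion are
\begin{equation}
\partial_tU_1=A=-\nu\,\partial_t\ln T\,,\qquad \partial_t\ln T=-c_s^2\nabla\!\cdot\!\mathbf U\,.
\end{equation}
Eliminating $\partial_1U_1$ gives
\begin{equation}
(1-c_s^2\nu^2)(-\partial_t\ln T)=c_s^2\,(\partial_2U_2+\partial_3U_3)\,.
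\end{equation}
Assumption (iii) now implies $0<c_s\nu<1$. In other words, at the fastest point the isotherm moves through the fluid supersonically. We write
\begin{equation}
\sin\alpha=c_s\nu\,,\qquad z=\sin\alpha+i\cos\alpha\,,
\end{equation}
with $0<\alpha<\pi/2$.

Condition (\ref{match}) means $dS=dx^2/R+\omega\,(dt+\nu\,dx^1)$. Inserting this in $\omega^2=c_s^2k^2$ yields
\begin{equation}\label{kstar}
\omega=\pm\frac{c_s}{R\cos\alpha}\,,\qquad \mathbf k=-\frac1R\,(\pm\tan\alpha,\,1,\,0)\,.
\end{equation}
We follow these two rays back to $\tau_0$ with Eq.~(\ref{ray}). They remain in the plane $\eta_s=0$ with no longitudinal wave number, so flux tubes excite them. They are mirror images of each other, and hence share the two numbers
\begin{equation}\label{B}
\kappa=k(\tau_0)\,,\qquad B=\frac23\int_{\tau_0}^{X_*}\! d\lambda\,\frac{k^2}{T}\,.
\end{equation}

For the upper sign, Eqs.~(\ref{pol}) and (\ref{kstar}) give
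\begin{equation}
\delta U_+=-za\,,\qquad \partial_+\delta U_+=\frac nR(1-i\tan\alpha)\,\delta U_+\,.
\end{equation}
The square bracket in Eq.~(\ref{dQ}) is then
\begin{equation}\label{bracket}
-a\,(Az-c_sD)\,F\,,\qquad F=1-Cn^2\,\eta/s\,,
\end{equation}
where
\begin{equation}\label{C}
C=\frac1{\TF}\left[\frac{D}{u_T^2}+\frac{1-i\tan\alpha}{R\,u_T}\,\frac{Az}{Az-c_sD}\right].
\end{equation}
The ideal coefficient $Az-c_sD$ cannot vanish, since its imaginary part is $A\cos\alpha>0$. The lower sign gives the complex conjugate coefficients.

Let $Q_n^\pm$ be the contributions of the packets near the two kinds of ray, computed for an ideal fluid with $\hat g=1$ and summed over the fastest points. Each of these packets acquires the factor $\hat g(n\kappa)$ initially, $e^{-\Gamma}$ on its way, and $F$ or $F^*$ at freeze-out. Thus, event by event,
\begin{equation}\label{ebe}
\delta Q_n\simeq\hat g(n\kappa)\,e^{-Bn^2\eta/s}\left(F\,Q_n^++F^*Q_n^-\right).
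\end{equation}

By symmetry $Q_n^+$ and $Q_n^-$ have equal variance. They are uncorrelated at leading order unless rays of the two kinds start at the same position with the same wave vector. We exclude this accidental case, which in central collisions means that the initial $\mathbf k$ has no radial component. Averaging over events gives our main result,
\begin{equation}\label{main}
\boxed{\;\frac{v_n}{v_n^{(0)}}\simeq|\hat g(n\kappa)|\,\Big|1-Cn^2\frac\eta s\Big|\,\exp\Big(\!-Bn^2\frac\eta s\Big)\;}
\end{equation}
Here $v_n^{(0)}=\langle|Q_n^++Q_n^-|^2\rangle^{1/2}/Q_0$ is the ideal response extrapolated to pointlike sources. None of $v_n^{(0)}$, $\kappa$, $B$ and $C$ depends on $\eta/s$ or on $g$. If $\eta/s$ depends on temperature, it stays under the integral in Eq.~(\ref{B}), and $F$ contains its value at $\TF$.

For a boost-invariant background $v_n^{(0)}$ is also explicit. Let $d\mu=\tau\,d\tau\,d^2x\,\delta(T-\TF)$ and $\tilde Z_n=\int d\eta_s\,Z_n$. By Eq.~(\ref{split}) each wave starts with the power spectrum $c_s^2P/(4w^2)$. Rays conserve the action (\ref{action}) and phase-space volume. In coordinates on $\Sigma$ whose area element is $d\mu$, the spectrum $P_\Sigma$ of $a$ therefore obeys
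\begin{equation}
\frac{w\,|V\!\cdot\!\partial T|}{|\omega|}\,P_\Sigma=\left[\frac{\tau c_sP}{4w\kappa}\right]_0\,,
\end{equation}
where $0$ marks the start of the ray. At $X_*$ we have $|V\cdot\partial T|=|\partial_tT|\cos^2\alpha$. Equations (\ref{dQ}) and (\ref{bracket}), summed over both signs, give
\begin{align}\label{v0}
\big(Q_0v_n^{(0)}\big)^2\simeq{}&\left[\frac{c_sN^4T^4|Az-c_sD|^2}{wR\,|\partial_tT|\cos^3\alpha}\right]_{X_*}\nonumber\\
&\times\left[\frac{\tau c_sP}{2w\kappa}\right]_0\int d\mu\,|\tilde Z_n|^2\,.
\end{align}
By Laplace's method $|\tilde Z_n|\propto n^{1/2}h^n$, and the last integral supplies a further $n^{-1/2}$ for a ring or $n^{-1}$ for isolated points. For independent sources,
\begin{equation}\label{power}
v_n^{(0)}\propto n^{p}\,\tanh^n(y_T/2)\,,
\end{equation}
with $p=9/4$ for central and $p=2$ for non-central collisions. This does not oscillate with $n$. Acoustic oscillations such as those found for a source at a fixed radius \cite{StaigIII} therefore do not persist at large $n$ once source positions are averaged over.

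Equation (\ref{main}) shows that the viscous exponent is quadratic in $n$ for every background obeying our assumptions. A term linear in $n$ arises when viscosity shifts $y_T$ in Eq.~(\ref{power}), which is the mechanism identified in \cite{Hatta}. It is smaller by one power of $n$, although it can dominate at moderate $n$ when $B$ is small.\footnote{The integrated massless $v_n$ of \cite{Hatta} also contains an $n^2$ term from the background $\delta f$. It is obtained with the laboratory $p_T^2$ in $\delta f$. With the rest-frame momentum that term is proportional to $\hat e_+\cdot\hat e_+=0$.} The acoustic scaling formula \cite{StaigII,Lacey} has the right exponent but lacks $F$, which enters at the same order.

We now turn to what high harmonics can determine. For Gaussian hot spots, Eq.~(\ref{ebe}) contains the damping and the width only through
\begin{equation}\label{eff}
\sigma_{\rm eff}^2=\sigma_0^2+\Lambda^2\,\frac\eta s\,,\qquad \Lambda^2=\frac{2B}{\kappa^2}\,.
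\end{equation}
Within one collision system, a reduction of $\eta/s(T)$ above $\TF$ can thus be compensated by an increase of $\sigma_0$, for all large $n$ at once and in every event. For constant $\eta/s$ the two parameters are separated only by $F$, whose coefficient depends on the ansatz for $\delta f$. Measuring more high harmonics in the same system does not lift this degeneracy.

An upper bound survives. Since $|\hat g|\leq1$, for given source statistics
\begin{equation}\label{bound}
v_n/v_n^{(0)}\leq|1-Cx|\,e^{-Bx}\,,\qquad x=n^2\eta/s\,,
\end{equation}
at leading order and for every hot spot profile. The right-hand side vanishes as $x\to\infty$. A measured $v_n$ therefore implies $\eta/s\leq x_{\rm max}/n^2$, where $x_{\rm max}$ is the largest solution of the equality. The bound is sharp, because it is approached as $n\sigma_0\to0$. In particular, shrinking Gaussian hot spots can raise $v_n$ by at most $\exp(n^2\kappa^2\sigma_0^2/2)$. This is the quantitative form of the argument in \cite{SJG}.

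The degeneracy is lifted by two systems, labeled I and II, that have the same hot spot profile but different $\Lambda$. Examples are different nuclei or centralities at one beam energy. We compare harmonics with equal initial wave number, $q=n_{\rm I}\kappa_{\rm I}=n_{\rm II}\kappa_{\rm II}$. Rounding to integers costs only $O(1/n)$. Wherever $\hat g(q)\neq0$ it cancels, and for constant $\eta/s$
\begin{equation}\label{ratio}
\frac{(v_n/v_n^{(0)})_{\rm I}}{(v_n/v_n^{(0)})_{\rm II}}\simeq
\left|\frac{1-c_{\rm I}\xi}{1-c_{\rm II}\xi}\right|e^{-(\Lambda_{\rm I}^2-\Lambda_{\rm II}^2)\xi/2}\equiv G(\xi)\,,
\end{equation}
where $\xi=q^2\eta/s$ and $c=C/\kappa^2$. The function $G$ is known from ideal hydrodynamics alone.

The $q$ dependence of this ratio fixes $\eta/s$ uniquely. If two values gave the same curve, then $G(\xi)=G(r\xi)$ for some $r<1$. Iterating would give $G\equiv G(0)=1$, which is false for $\Lambda_{\rm I}\neq\Lambda_{\rm II}$. Moreover, for large $\xi$,
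\begin{equation}
\frac{d\ln G}{dq^2}\to-\frac12\left(\Lambda_{\rm I}^2-\Lambda_{\rm II}^2\right)\frac\eta s\,,
\end{equation}
which does not involve the coefficient of $\delta f$ either. Once $\eta/s$ is known, Eq.~(\ref{main}) gives $|\hat g|$. The size dependence of acoustic damping was already exploited in \cite{Lacey}. What is new here is the matching of $q$, which removes the granularity.

Finally, we evaluate the coefficients for Gubser flow \cite{Gubser,GY}, letting $\tau_0\to0$ in Eq.~(\ref{B}). We set $\tau=\Omega\sin\chi$ and $r=\Omega\sin\theta$, with $\Omega=L/(\cos\chi+\cos\theta)$. Then
\begin{equation}
ds^2=\Omega^2\left(d\chi^2-d\theta^2-\sin^2\!\theta\,d\phi^2-\sin^2\!\chi\,d\eta_s^2\right).
\end{equation}
The fluid is at rest in these coordinates, $c_s^2=1/3$, and
\begin{equation}
T=\frac{\hat T}{\Omega\sin^{1/3}\chi}\,,\qquad u_T=\frac{\sin\chi\,\sin\theta}{\cos\chi+\cos\theta}\,.
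\end{equation}
On the isotherm $u_T\propto\sin\theta\,\sin^{2/3}\chi$. It is stationary where $(3\cos\theta-2\cos\chi)(1+\cos\chi\cos\theta)=0$. The fastest ring is therefore the unique solution of
\begin{equation}\label{star}
\cos\theta_*=\frac23\cos\chi_*\,,\qquad
\frac{\cos\chi_*}{\sin^{1/3}\chi_*}=\frac{3L\TF}{5\hat T}\,.
\end{equation}
There $\nu=\sin\chi_*/\sin\theta_*$ and $D=0$.

Rays are great circles on the $(\theta,\phi)$ sphere, traversed at speed $c_s$ in the time $\chi$ with $\Omega k$ constant. Equation (\ref{kstar}) gives $\Omega k=3/(6-\cos^2\chi_*)^{1/2}$. By the spherical law of cosines the rays start at
\begin{equation}
\cos\theta_0=\frac23\cos\chi_*\cos\frac{\chi_*}{\sqrt3}-\frac{\sin\chi_*}{\sqrt3}\sin\frac{\chi_*}{\sqrt3}\,.
\end{equation}
Since $\chi_*<\pi/2$, they move inward all the way, so the accidental case does not occur. We obtain
\begin{align}
\kappa&=\frac{3\,(1+\cos\theta_0)}{L\sqrt{6-\cos^2\chi_*}}\,,\qquad
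C=\frac{1-i\tan\alpha}{\TF R\,u_T}\,,\nonumber\\
B&=\frac{6}{\hat T\,(6-\cos^2\chi_*)}\int_0^{\chi_*}\! d\chi\,\sin^{1/3}\chi\,.\label{gub}
\end{align}

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$L$ [fm] & $\hat T$ & $\chi_*$ & $\kappa$ [fm$^{-1}$] & $B$ & $C$ & $\Lambda^2$ [fm$^2$]\\\hline
4.3 & 3.05 & 0.93 & 0.325 & 0.233 & $0.45-0.26i$ & 4.4\\
2.15 & 1.92 & 1.06 & 0.568 & 0.429 & $0.52-0.33i$ & 2.7\\
\hline
\end{tabular}
\caption{Equations (\ref{star})--(\ref{gub}) at $\TF=150\,{\rm MeV}$. The first row uses the central Au+Au parameters of \cite{Gubser}, with $\varepsilon=11\,T^4$. The second has half the size at the same initial central density.\label{tab}}
\end{table}

Table \ref{tab} lists two examples. In the Au+Au case, reducing $\sigma_0$ from $0.4\,{\rm fm}$ to zero offsets the damping of only $\Delta(\eta/s)=0.036$. It raises the asymptotic $v_4$ by 14\%, whereas the deficit found in \cite{SJG} at $\eta/s=0.16$ is a factor of about two. The two rows have clearly different $\Lambda$, as Eq.~(\ref{ratio}) requires.

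These numbers are only illustrative. At $\eta/s=0.16$, Ref.~\cite{SJG} reports viscous-to-ideal ratios of about $0.8$ for $v_2$ and $0.2$ for $v_5$. The first row of Table \ref{tab} gives $0.86$ and $0.39$ from the exponential alone, and $0.63$ and $0.52$ with $F$. Close agreement is not expected, since Gubser flow is conformal and central, and the expansion parameter $n|\omega|\tau_\pi$ is about $0.5$ at $X_*$ for $n=5$.

\section{Summary and Conclusions}\label{summary}
High flow harmonics probe a small set of sound rays, those that end at the fastest point of the freeze-out surface. This leads to the factorized law (\ref{main}), whose coefficients follow from one ideal evolution of the mean event. The law shows that the viscous exponent is quadratic in $n$ and that $\delta f$ contributes at the same order.

It also sharpens the conclusions of \cite{SJG}. The high harmonics of one system bound $\eta/s$ from above for any hot spot profile, but they cannot distinguish damping in the plasma from hot spot size. Two systems compared at equal initial wave number can.

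Our derivation is a leading-order asymptotic expansion with the neglected terms counted in powers of $n$. It gives no error bound at finite $n$, and we do not extract a new value of $\eta/s$ from data. We have omitted terms nonlinear in the fluctuations, thermal noise, bulk viscosity and resonance decays. For $|C|n^2\eta/s\gtrsim1$, the factor $F$ reflects the linear $\delta f$ used in simulations, and a microscopic treatment of decoupling would modify it. Equation (\ref{ebe}) can be tested in existing codes by evolving the same events with different $\eta/s$ and $\sigma_0$ at fixed $\sigma_{\rm eff}$, with $\delta f$ switched off.

\end{document}
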